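\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\ds}{/\!/}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{Finite renormalizations on wonderful models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main result of Berghoff's article \cite{be} describes how a Feynman distribution, renormalized on a wonderful model, changes with the renormalization points: the difference is a sum of products of renormalized contracted graphs. We give a short proof. Subtracting counterterms is a projection whose image does not depend on the renormalization point. We may therefore apply the old subtraction to each term in the definition of the new one, and this produces the formula term by term. The argument needs no induction and covers minimal subtraction as well. We also prove that the integrals in the formula converge absolutely.
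\end{abstract}

\maketitle

\section{Introduction}

Perturbative quantum field theory assigns an integral to every Feynman graph, and many of these integrals diverge. In position space the integrand has non-integrable singularities along linear subspaces. Since the work of Epstein and Glaser \cite{eg}, renormalization has been understood as the task of extending it across these subspaces as a distribution. Any extension involves choices. The renormalization group records how the result depends on them, and one expects the answer to be built from the subgraphs and quotients of the given graph.

Bergbauer, Brunetti and Kreimer \cite{bbk} construct extensions by passing to a wonderful model of De Concini and Procesi \cite{dp}. In a chart of this model the divergences lie on coordinate hyperplanes, one for each member $g$ of a nested set of subgraphs. Each of them is removed by a single subtraction involving a cutoff function $\nu_g$. Berghoff \cite{be} recast this construction in terms of the lattice of divergent subgraphs and found the formula for a change of the $\nu_g$ \cite[Theorem 5.3]{be}.

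His proof, the only one we know of, runs through three inductions. The first expands the difference of two renormalization operators in the functions $\nu'_g-\nu_g$. The second determines, case by case, the restriction of the integrand to the strata of the exceptional divisor. The third splits off one factor at a time from the resulting sums of counterterms and regroups it as a renormalized expression.

We replace these steps by one observation. Let $P_\nu$ be the operator that subtracts all counterterms from an integrand. A subtracted integrand vanishes on the divergent hyperplanes, so a second subtraction leaves it unchanged:
\[
P_{\nu'}=P_\nu P_{\nu'}.
\]
Each counterterm in $P_{\nu'}$ is a product of functions of separate variables, one for each contracted graph, and $P_\nu$ renormalizes these factors separately. This is already the formula. Smoothness of the cutoffs plays no role, so minimal subtraction needs no separate argument.

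The setting and the formula are taken from \cite{bbk,be}. The factorization of the integrand on the strata is also due to these authors; we read it off from a closed expression for the edge vectors. That a subtraction is a projection is familiar from Epstein--Glaser theory \cite{bf}. Products of subtraction operators appear in \cite{bz}, and the algebraic comparison of two subtraction schemes goes back to the Zimmermann identities \cite{zi,ch}. Changes of renormalization in other schemes are studied in \cite[Theorem 2.9]{ni} and in \cite{bk,ha}, and the cutoff dependence of finite parts at normal crossings in \cite{fk}. Our convergence proof uses Hepp's sectors \cite{he}. No result of these papers is assumed in the proofs below.

Sections \ref{s:charts} and \ref{s:ren} introduce the charts, the renormalization operators and the contracted graphs. Section \ref{s:rg} proves the formula and compares the statement with the one printed in \cite{be}, where a sign is missing. Section \ref{s:conv} shows that the integrals exist. This needs an argument because the pullback of a test function does not in general have compact support in a chart.

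\section{Distributions and compactifications}\label{s:charts}

The formula concerns a single chart of a wonderful model. We describe the Feynman distribution of a graph and then its pullback to such a chart.

\subsection{Feynman distributions}

Let $M=\mathbb R^d$ with $d>2$, and let $G$ be a finite graph with oriented edges. We allow $G$ to be disconnected and identify subgraphs with their edge sets. For $h\subseteq G$ let $\rk h$ be the number of edges in a spanning forest of $h$, and put
\[
d_h=d\rk h,\qquad \omega(h)=(d-2)|h|-d_h .
\]
Throughout, $G$ is \emph{at most logarithmic}: $\omega(h)\le0$ for all $h\subseteq G$. In particular no edge joins a vertex to itself. A subgraph is \emph{divergent} if $\omega(h)=0$. The rank is submodular, so
\[
\omega(g\cup h)+\omega(g\cap h)\ge\omega(g)+\omega(h).
\]
Hence the set $\m D$ of divergent subgraphs is closed under union and intersection.

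Let $X^G$ be the space of positions of the vertices in $M$, modulo translations of each component. Let $y_e\in M$ be the difference between the endpoints of the edge $e$. For a spanning forest $t$ the vectors $(y_a)_{a\in t}$ are coordinates on $X^G$, and
\[
y_e=\sum_{a\in t_e}\sigma_{ea}\,y_a ,
\]
where $t_e$ is the path in $t$ between the endpoints of $e$ and $\sigma_{ea}=\pm1$. The kernel of the Feynman distribution and the locus of a subgraph $h$ are
\[
v=\prod_{e\in G}|y_e|^{2-d},\qquad A_h^\perp=\{y\in X^G\mid y_e=0\text{ for all }e\in h\}.
\]

\subsection{Nested sets and charts}

Let $\m B$ be a building set of the lattice $\m D$. We only use that $\m B$ consists of non-empty divergent subgraphs, and that every $h\in\m D$ is the disjoint union of the maximal elements of $\m B$ contained in it. A subset $\m N\subseteq\m B$ is \emph{nested} if no union of two or more pairwise incomparable members lies in $\m B$.

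Any two members $g,h$ of a nested set are comparable or disjoint. Indeed, if they share an edge, they lie in the same maximal element of $\m B$ below $g\cup h$, which forces $g\cup h\in\m B$. The charts of the wonderful models in \cite{be} are therefore covered by the following definition.

\begin{defn}[Charts]
A \emph{chart} for $G$ consists of
\begin{enumerate}
\item a family $\m N$ of non-empty divergent subgraphs, called \emph{members}, any two of which are comparable or disjoint;
\item a spanning forest $t$ that is \emph{adapted}: $e\in g\in\m N$ implies $t_e\subseteq g$;
\item a \emph{marking}: for each $g\in\m N$ an index $i_g\in\{1,\dots,d\}$ and an edge $e_g\in t\cap g^\circ$, where $g^\circ$ is the set of edges of $g$ that lie in no smaller member.
\end{enumerate}
\end{defn}

The coordinates of the chart are $x=(x_a)_{a\in t}\in M^t$. We write $r_g=x_{e_g}^{i_g}$ for the marked coordinates, and $\hat x_a$ for the vector $x_a$ with its marked component, if it has one, replaced by $1$. The blow-down $\rho:M^t\to X^G$ is given by
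\[
y_a=\hat x_a\prod_{g\ni a}r_g\qquad(a\in t),
\]
where $g$ runs over members. Since $t$ is adapted, every edge $e$ satisfies
\begin{equation}\label{e:z}
y_e=z_e\prod_{g\ni e}r_g,\qquad
z_e:=\sum_{a\in t_e}\sigma_{ea}\,\hat x_a\prod_{g\ni a,\ g\not\ni e}r_g .
\end{equation}
Outside null sets $\rho$ is a diffeomorphism. Its Jacobian matrix is triangular in a suitable order of the coordinates, with determinant $\prod_g r_g^{d_g-1}$. As $(d-2)|g|=d_g$, the pullback of $v^s|dy|$ for $s\in\mathbb C$ is
\begin{equation}\label{e:w}
\tilde w^s=u_s\,f^s\,|dx|,\qquad f=\prod_{e\in G}|z_e|^{2-d},\qquad
u_s=\prod_{g\in\m N}|r_g|^{-1+\lambda_g(1-s)},
\end{equation}
with $\lambda_g=d_g$. We set $f^s=0$ on the null set where some $z_e$ vanishes. For the sake of contracted graphs we also allow other positive \emph{weights} $\lambda_g$ in \eqref{e:w}. They have no effect at $s=1$.

\begin{example}
Let $d=4$ and let $G$ be the dunce's cap: a triangle with edges $1,2,3$ and an edge $4$ parallel to $3$. Take $g=\{3,4\}$, $\m N=\{g,G\}$ and $t=\{1,3\}$. Then $y_1=r_G\hat x_1$ and $y_3=r_Gr_g\hat x_3$. With suitable orientations,
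\[
f=|\hat x_1|^{-2}\,|\hat x_1+r_g\hat x_3|^{-2}\,|\hat x_3|^{-4},\qquad
u_s=|r_G|^{7-8s}|r_g|^{3-4s}.
\]
\end{example}

\section{Wonderful renormalization}\label{s:ren}

We fix a chart and define the expressions on the two sides of the formula.

\subsection{Renormalization operators}

Let $\delta_g$ be the operator on functions on $M^t$ that substitutes $r_g=0$. An index $\m K\subseteq\m N$ denotes a product over $\m K$, as in $\delta_{\m K}=\prod_{g\in\m K}\delta_g$. We put $\langle x\rangle=1+|x|$.

\begin{defn}[Renormalization points]
A \emph{renormalization point} is a family $\nu=(\nu_g)_{g\in\m N}$ of Borel functions such that $\nu_g$ depends only on the $x_a$ with $a\in t\cap g^\circ$, and $\delta_g\nu_g=1$. It is \emph{tame} if, for some constant $C$,
\[
|\nu_g|\le C,\qquad \nu_g=0\ \text{ for }|r_g|>C,\qquad
|\nu_g-1|\le C|r_g|\langle x\rangle^C .
\]
\end{defn}

For example, a test function of $r_g$, or of the vectors $r_g\hat x_a$ with $a\in t\cap g^\circ$, is tame if it equals $1$ at the origin. Such smooth cutoffs give \emph{subtraction at fixed conditions}. The characteristic function of $\{|r_g|\le c\}$ with $c>0$ is tame too, and gives \emph{minimal subtraction}.

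\begin{defn}[Renormalized densities]
For a renormalization point $\nu$ let
\begin{equation}\label{e:P}
P_\nu=\prod_{g\in\m N}(1-\nu_g\delta_g)=\sum_{\m K\subseteq\m N}(-1)^{|\m K|}\nu_{\m K}\delta_{\m K},
\end{equation}
and for a function $\varphi$ on $M^t$ let
\begin{equation}\label{e:R}
\langle R_\nu[\tilde w^s]\,|\,\varphi\rangle=\int_{M^t}u_s\,P_\nu(f^s\varphi)\,dx .
\end{equation}
\end{defn}

The factors in \eqref{e:P} commute because $\nu_g$ does not involve $r_h$ for $h\ne g$. The chart domain in \cite{be} is the complement of a null set in $M^t$, which makes no difference to \eqref{e:R}.

A chart resolves only the divergences that belong to $\m N$, so test functions have to avoid the others.

\begin{defn}[Resolved sets]
A set $S\subseteq X^G$ is \emph{resolved} if every divergent subgraph $h$ with $A_h^\perp\cap S\ne\emptyset$ is a union of members of $\m N$.
\end{defn}

\subsection{Contracted graphs}

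For $\m K\subseteq\m N$ and $\gamma\in\m K$ define
\[
\gamma\ds\m K=\gamma\Big/\bigcup_{g\in\m K,\ g\subsetneq\gamma}g,\qquad
G/\m K=G\Big/\bigcup_{g\in\m K}g .
\]
We call these graphs the \emph{pieces} of $\m K$. Their edge sets partition $G$, and two edges belong to the same piece exactly when they lie in the same elements of $\m K$. We identify $X^{G/\m K}$ with the subspace $\bigcap_{g\in\m K}A_g^\perp$ of $X^G$.

Every piece has the form $\Gamma=\gamma/k$, where $\gamma\in\m K\cup\{G\}$ and $k$ is a union of members. The degree of divergence of a subgraph $h\subseteq\Gamma$ is
\begin{equation}\label{e:omega}
\omega_\Gamma(h)=\omega(h\cup k)-\omega(k)=\omega(h\cup k),
\end{equation}
so $\Gamma$ is at most logarithmic. Since $t\cap\gamma$ and $t\cap k$ are spanning forests of $\gamma$ and $k$, the set $t\cap\Gamma$ is a spanning forest of $\Gamma$. In it the endpoints of $e\in\Gamma$ are joined by the path $t_e\cap\Gamma$. Put
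\[
\m N_\Gamma=\{g\in\m N\mid g\subseteq\gamma,\ g\not\subseteq k\}
=\{g\in\m N\mid g^\circ\subseteq\Gamma\}.
\]
These sets partition $\m N$. By \eqref{e:omega} the graphs $g\cap\Gamma$ with $g\in\m N_\Gamma$ are divergent in $\Gamma$. Together with $t\cap\Gamma$ and the given markings they form a chart for $\Gamma$, and we continue to label them by $g$. Each keeps its weight $\lambda_g$ and its cutoff $\nu_g$. This defines $\rho^\Gamma$, $z_e^\Gamma$, $f_\Gamma$, $u_s^\Gamma$, $P_\nu^\Gamma$ and $R_\nu[\tilde w_\Gamma^s]$, all in the variables $(x_a)_{a\in t\cap\Gamma}$. If $\Gamma$ has no edges, its chart is a point and \eqref{e:R} is evaluation at that point.

The next statement says that the expressions we are about to compare exist. It is proved in Section \ref{s:conv}.

\begin{prop}\label{p:conv}
Let $\nu,\nu'$ be tame, and let $\varphi=\psi\circ\rho$, where $\psi\in C_0^\infty(X^G)$ has resolved support. For $s$ in a neighbourhood of $1$ the integral $\langle R_\nu[\tilde w^s]\,|\,\varphi\rangle$ converges absolutely and is holomorphic. If $\delta_{\m K}\varphi\not\equiv0$, the same holds for $\langle R_\nu[\tilde w^s_{G/\m K}]\,|\,\delta_{\m K}\varphi\rangle$ and for $\langle R_\nu[\tilde w^s_{\gamma\ds\m K}]\,|\,\nu'_\gamma\rangle$, $\gamma\in\m K$.
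\end{prop}

\section{Renormalization group}\label{s:rg}

We now change the renormalization point. In the dunce's cap, $\delta_gf=|\hat x_1|^{-4}|\hat x_3|^{-4}$ is the product of the functions belonging to $G/g$ and to $g$. The general case can be read off from \eqref{e:z} in the same way.

\begin{lem}\label{l:factor}
Let $\m K\subseteq\m N$. If the edge $e$ belongs to the piece $\Gamma$, then $\delta_{\m K}z_e=z_e^\Gamma$. Moreover,
\[
\delta_{\m K}f^s=\prod_\Gamma f^s_\Gamma,\qquad
\delta_{\m K}(\psi\circ\rho)=\psi\circ\rho^{G/\m K}
\]
for every function $\psi$ on $X^G$.
\end{lem}

\begin{proof}
Let $a\in t_e$. Every member containing $e$ contains $a$. So the term of $a$ in \eqref{e:z} survives $\delta_{\m K}$ exactly when $a$ and $e$ lie in the same elements of $\m K$, that is, when $a\in\Gamma$. In that case every member containing $a$ but not $e$ belongs to $\m N_\Gamma$. The surviving terms thus add up to $z_e^\Gamma$, and the formula for $f^s$ follows. Likewise $\delta_{\m K}$ sends $y_a=\hat x_a\prod_{g\ni a}r_g$ to zero unless $a\in G/\m K$, and then all members containing $a$ belong to $\m N_{G/\m K}$.
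\end{proof}

\begin{thm}[Change of renormalization points]\label{t:rg}
Let $G$ be at most logarithmic, with a chart belonging to $\m N$. Let $\nu,\nu'$ be tame renormalization points, and let $\varphi=\psi\circ\rho$, where $\psi\in C_0^\infty(X^G)$ has resolved support. Then for all $s$ in a neighbourhood of $1$, including $s=1$,
\begin{equation}\label{e:rg}
\big\langle(R_{\nu'}-R_\nu)[\tilde w^s]\,\big|\,\varphi\big\rangle
=\sum_{\emptyset\ne\m K\subseteq\m N}(-1)^{|\m K|}\,c_{\m K}\,
\big\langle R_\nu[\tilde w^s_{G/\m K}]\,\big|\,\delta_{\m K}\varphi\big\rangle,
\end{equation}
where
\[
c_{\m K}=\prod_{\gamma\in\m K}\big\langle R_\nu[\tilde w^s_{\gamma\ds\m K}]\,\big|\,\nu'_\gamma\big\rangle .
\]
On a piece $\Gamma$ the subtractions are indexed by $\m N_\Gamma$. For $G\in\m K$ the last pairing in \eqref{e:rg} is $\psi(0)$. Terms with $\delta_{\m K}\varphi\equiv0$ are read as zero.
\end{thm}

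\begin{proof}
From $\delta_g\nu'_g=1$ we get $\delta_g\circ(1-\nu'_g\delta_g)=0$, and hence
\begin{equation}\label{e:absorb}
(1-\nu_g\delta_g)(1-\nu'_g\delta_g)=1-\nu'_g\delta_g .
\end{equation}
Factors with different indices commute, so $P_{\nu'}=P_\nu P_{\nu'}$. Expanding the right-hand $P_{\nu'}$ by \eqref{e:P} and using Lemma \ref{l:factor} gives
\[
P_{\nu'}(f^s\varphi)=\sum_{\m K\subseteq\m N}(-1)^{|\m K|}\,
P_\nu\Big(\big(f^s_{G/\m K}\,\delta_{\m K}\varphi\big)
\prod_{\gamma\in\m K}\big(f^s_{\gamma\ds\m K}\,\nu'_\gamma\big)\Big).
\]
Each factor inside $P_\nu$ depends only on the variables of its own piece. For $g\in\m N_\Gamma$ the operator $1-\nu_g\delta_g$ therefore acts on the factor of $\Gamma$ alone. Since $u_s=\prod_\Gamma u_s^\Gamma$, we obtain $u_sP_{\nu'}(f^s\varphi)=\sum_{\m K}(-1)^{|\m K|}F_{\m K}$ with
\[
F_{\m K}=u_s^{G/\m K}P_\nu^{G/\m K}\big(f^s_{G/\m K}\,\delta_{\m K}\varphi\big)
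\prod_{\gamma\in\m K}u_s^{\gamma\ds\m K}P_\nu^{\gamma\ds\m K}\big(f^s_{\gamma\ds\m K}\,\nu'_\gamma\big).
\]
Now integrate, using Proposition \ref{p:conv} and Fubini's theorem. The term $\m K=\emptyset$ gives $\langle R_\nu[\tilde w^s]\,|\,\varphi\rangle$, and the other terms give the right-hand side of \eqref{e:rg}.
\end{proof}

\begin{rem}[Other cutoffs and test functions]
Tameness and the support condition serve only to make the integrals exist. Take arbitrary $\nu,\nu',\psi$ and $s$. For $\m L\subseteq\m N$ let $\nu^{\m L}$ be the renormalization point equal to $\nu'$ on $\m L$ and to $\nu$ elsewhere. Assume only that \eqref{e:R} converges absolutely for every $\nu^{\m L}$. Using \eqref{e:absorb} for $g\in\m L$, the same computation gives
\[
u_sP_{\nu^{\m L}}(f^s\varphi)=\sum_{\m K\subseteq\m L}(-1)^{|\m K|}F_{\m K}.
\]
By inclusion and exclusion each $F_{\m K}$ is integrable. By Tonelli's theorem either all its factors are integrable or one of them vanishes almost everywhere. So \eqref{e:rg} still holds, with terms of the second kind read as zero.
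\end{rem}

\begin{rem}[Comparison with {\cite[Theorem 5.3]{be}}]
The sets $\m N_{\gamma\ds\m K}$ and $\m N_{G/\m K}$ are the index sets called $\m H_\gamma\cup\{\gamma\}$ and $\m N\setminus(\m K\cup\m H)$ there. Three further points should be noted.
\begin{enumerate}
\item The sign $(-1)^{|\m K|}$ is missing from the printed theorem, although it appears in \cite[Proposition 5.1]{be} and in the version for minimal subtraction. It is needed already for the graph with two parallel edges in $d=4$ and $\m N=\{G\}$. There the left-hand side of \eqref{e:rg} is $-\psi(0)\int u_sf^s(\nu'_G-\nu_G)\,dx=-c_{\{G\}}\psi(0)$.
\item For $s\ne1$ the contracted graphs carry the weights inherited from $G$. In the dunce's cap, $G/g$ comes with $|r_G|^{7-8s}$ and not with $|r_G|^{3-4s}$. The same exponents arise in \cite{be} and are discussed at the end of the proof there. At $s=1$ the distinction disappears.
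\item The hypothesis on $\psi$ in \cite{be}, as spelled out in the proof there, is that $\supp\psi$ avoids $A_q^\perp$ for $q\in\m B\setminus\m N$. Such a support is resolved. Indeed, if it meets $A_h^\perp$ with $h\in\m D$, then it meets $A_q^\perp$ for all $q\in\m B$ contained in $h$. These $q$ therefore lie in $\m N$, and their union is $h$. Terms with $\delta_{\m K}\varphi\equiv0$ are discarded in \cite{be} as well.
\end{enumerate}
\end{rem}

\section{Convergence}\label{s:conv}

It remains to prove Proposition \ref{p:conv}. We bound each counterterm by power counting, and then use at each point only the subtraction with the smallest $|r_g|$. The letter $C$ denotes constants that may change from line to line. We discard the null set on which some $r_g$ or some $\delta_{\m K}z_e$ vanishes.

To treat all the integrals at once, call a function $\varphi$ on a chart \emph{admissible} if
\begin{enumerate}
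\item[(a)] $\varphi=\psi\circ\rho$, where $\psi\in C_0^\infty(X^G)$ has resolved support, or
\item[(b)] $G\in\m N$, all of $X^G$ is resolved, and $\varphi$ is the component $\nu'_G$ of a tame renormalization point.
\end{enumerate}

\begin{lem}\label{l:adm}
Let $\varphi$ be admissible, $\nu$ tame and $\delta_{\m K}\varphi\not\equiv0$. Then $\delta_{\m K}\varphi$ is admissible for $G/\m K$, and $\nu_\gamma$ is admissible for $\gamma\ds\m K$ for every $\gamma\in\m K$.
\end{lem}

\begin{proof}
Let $S=\supp\psi$ in case (a) and $S=X^G$ in case (b). Let $h$ be a divergent subgraph of a piece $\Gamma=\gamma/k$. By \eqref{e:omega}, $h\cup k$ is divergent in $G$. If $A^\perp_{h\cup k}$ meets $S$, then $h\cup k$ is a union of members, so $h$ is a union of graphs $g\cap\Gamma$ with $g\in\m N_\Gamma$.

For $\Gamma=\gamma\ds\m K$ the space $A^\perp_{h\cup k}$ contains $X^{G/\m K}$, which meets $S$ because $\delta_{\m K}\varphi\not\equiv0$. Hence all of $X^\Gamma$ is resolved and $\nu_\gamma$ is of type (b).

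For $\Gamma=G/\m K$ the space $A^\perp_{h\cup k}$ is the locus of $h$ in $X^\Gamma$, so $S\cap X^\Gamma$ is resolved. In case (a) we conclude by Lemma \ref{l:factor}. In case (b) the function $\delta_{\m K}\varphi$ equals $\varphi$ if $G\notin\m K$, and is a constant on a point otherwise.
\end{proof}

We measure the distance to the divergent hyperplanes by $m$, and all other degenerations by $W$, where
\[
m=\prod_{g\in\m N}\min(1,|r_g|),\qquad W=\langle x\rangle+\sum_{e\in G}|z_e|^{-1}.
\]

\begin{lem}[Power counting]\label{l:power}
Let $\varphi$ be admissible and $p\ge0$. For all sufficiently small $\eps>0$,
\[
\int_{\{\varphi\ne0\}}u_1f\,(mW^p)^\eps\,dx<\infty .
\]
\end{lem}

\begin{proof}
We may assume that $G$ has $n\ge1$ edges. We first prove the bound with $\{\varphi\ne0\}$ replaced by $\rho^{-1}(S)$, for any compact resolved set $S$. This settles case (a). The loci $A_h^\perp$ are invariant under $O(d)$, so we may enlarge $S$ to be invariant too. We work in the coordinates $y$, where $u_1f\,dx=v\,dy$.

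For $y\in S$ let $\ell_1\le\dots\le\ell_n$ be the lengths $|y_e|$ in increasing order, and let $\ell_{n+1}\ge1$ be a fixed upper bound for them on $S$. Let $h_j$ consist of the first $j$ edges. The edges at which $\rk h_j$ increases form a spanning forest $T$. Comparing the exponents of each $\ell_j$ gives
\[
v\prod_{e\in T}|y_e|^d=\ell_{n+1}^{-\omega(G)}\prod_{j=1}^n\Big(\frac{\ell_j}{\ell_{j+1}}\Big)^{-\omega(h_j)} .
\]
Every factor of the last product is at most $1$. Call $j$ \emph{bad} if $h_j$ is not a union of members. For such $j$ either $\omega(h_j)\le-1$, or $A_{h_j}^\perp$ misses $S$ and then $\ell_j\ge1/C$. In both cases the $j$-th factor is at most $C\ell_j/\ell_{j+1}$. Thus
\begin{equation}\label{e:hepp}
v\le\frac C\Lambda\prod_{e\in T}|y_e|^{-d},\qquad
\Lambda:=\prod_{j\text{ bad}}\frac{\ell_{j+1}}{\ell_j}\ge1 .
\end{equation}

Next we bound $W$ in terms of $\Lambda$. Suppose that every member containing $e$ contains $e'$. Then $j$ is bad whenever $h_j$ contains $e$ but not $e'$, so $|y_{e'}|\le\Lambda|y_e|$. In the same way $1\le\Lambda|y_e|$ if $e$ lies in no member. Put
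\[
\xi_g=y_{e_g}^{i_g}=\prod_{g'\supseteq g}r_{g'},\qquad
\Theta=1+\sum_{g\in\m N}\frac{|y_{e_g}|}{|\xi_g|}.
\]
We have $z_e=y_e/\xi_g$ for $e\in g^\circ$, and $z_e=y_e$ if $e$ lies in no member. Hence $\Lambda^{-1}\le|z_e|\le C\Lambda\Theta$. We have $r_g=\xi_g/\xi_{g'}$ if $g'$ is the smallest member properly containing $g$, and $r_g=\xi_g$ if there is none. Hence $|r_g|\le C\Lambda\Theta$. The unmarked coordinates are components of the vectors $z_a=\hat x_a$, $a\in t$. It follows that $W\le C\Lambda\Theta$.

By \eqref{e:z} we also have $m\le|y_e|/|z_e|\le W|y_e|$ for every edge $e$. Take the geometric mean over $e\in T$. For $(p+1)\eps\le\frac12$, the bound \eqref{e:hepp} now yields
\[
v\,(mW^p)^\eps\le C\,\Theta^{1/2}\sum_T\prod_{e\in T}|y_e|^{-d+\eps/|T|},
\]
where the sum is over all spanning forests. This sum is $O(d)$-invariant. It is integrable over $S$ because each $(y_e)_{e\in T}$ is a linear coordinate system. The mean of $\Theta^{1/2}$ over an $O(d)$-orbit is bounded, since $\theta\mapsto|\theta^1|^{-1/2}$ is integrable on the unit sphere of $M$. This proves the bound on $\rho^{-1}(S)$.

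In case (b) the domain lies in a slab $|r_G|\le C$, and no $z_e$ depends on $r_G$. On the slab $W$ is comparable to $W'=\delta_GW$, so the integrand is comparable to $|r_G|^{\eps-1}$ times a function of the other variables. Shrinking the range of $r_G$ to $|r_G|\le(W')^{-|\m N|}$ and replacing $p$ by $p+|\m N|$ therefore changes the integral by at most a constant factor. On the smaller domain $|y_a|\le1$ for all $a\in t$. These inequalities define a compact resolved set, so the first part applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:conv}]
By Lemma \ref{l:adm} it suffices to consider an admissible $\varphi$ in an arbitrary chart, with arbitrary weights. We find an integrable majorant of $u_sP_\nu(f^s\varphi)$ that is uniform for $s$ near $1$. Holomorphy then follows as well.

For $\m J\subseteq\m N$ put $b_{\m J}=\nu_{\m J}\delta_{\m J}\varphi$, $f_{\m J}=\delta_{\m J}f$ and $W_{\m J}=\delta_{\m J}W$. If $b_{\m J}\not\equiv0$, then by Lemma \ref{l:adm} it is a product of admissible functions on the pieces of $\m J$. By Lemma \ref{l:factor}, $f_{\m J}=\prod_\Gamma f_\Gamma$ and $W_{\m J}\le C\prod_\Gamma W_\Gamma$. Applying Lemma \ref{l:power} to each piece, we get for every $p$ and all small $\eps>0$
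\begin{equation}\label{e:major}
\int_{\{b_{\m J}\ne0\}}u_1f_{\m J}\,(mW_{\m J}^p)^\eps\,dx<\infty .
\end{equation}
Let $|s-1|\le\frac12$. From $|r_g|^{\pm1}\le W_{\m J}/m$ and $|\delta_{\m J}z_e|^{\pm1}\le CW_{\m J}^C$ we obtain
\begin{equation}\label{e:s}
|u_sf_{\m J}^s|\le C\,u_1f_{\m J}\,(W_{\m J}/m)^{C|s-1|}.
\end{equation}
If $\m N=\emptyset$, then $m=1$ and these two bounds finish the proof.

Otherwise fix $x$ and choose $g$ with $|r_g|$ minimal, so that $|r_g|\le m^{1/|\m N|}\langle x\rangle$. The terms of $P_\nu(f^s\varphi)$ fall into pairs $\pm(b_{\m J}f^s_{\m J}-b_{\m J'}f^s_{\m J'})$, where $\m J$ and $\m J'$ differ only by $g$. Write $f^s_{\m J}=Q_{\m J}^{-\alpha}$, with $Q_{\m J}=\prod_e|\delta_{\m J}z_e|^2$ and $\alpha=s(d-2)/2$. The $z_e$ and $\rho$ are polynomial, $\psi$ is Lipschitz and the cutoffs are tame, so
\[
|b_{\m J}-b_{\m J'}|+|Q_{\m J}-Q_{\m J'}|\le C|r_g|\langle x\rangle^C\le C\,m^{1/|\m N|}\langle x\rangle^C .
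\]
Ignore pairs with $b_{\m J}=b_{\m J'}=0$ at $x$. In every other pair name the two sets so that $b_{\m J}\ne0$, and so that $Q_{\m J}\le Q_{\m J'}$ if $b_{\m J'}\ne0$ too. Then
\[
b_{\m J}f^s_{\m J}-b_{\m J'}f^s_{\m J'}
=f^s_{\m J}\Big[b_{\m J}-b_{\m J'}+b_{\m J'}\big(1-(Q_{\m J}/Q_{\m J'})^\alpha\big)\Big].
\]
We have $|1-\tau^\alpha|\le C(1-\tau)$ for $0<\tau\le1$, and $Q_{\m J}^{-1}\le W_{\m J}^C$. For $2|\m N|\eps\le1$ the square bracket is therefore bounded by
\[
C\min\big(1,m^{1/|\m N|}W_{\m J}^C\big)\le C\big(m^2W_{\m J}^C\big)^\eps ,
\]
with constants independent of $\eps$ and $s$. Take $s$ so close to $1$ that the exponent in \eqref{e:s} is at most $\eps$. Then each pair contributes at most $C\,u_1f_{\m J}(mW_{\m J}^p)^\eps$ to $|u_sP_\nu(f^s\varphi)|$, where $b_{\m J}(x)\ne0$ and $p$ does not depend on $\eps$. For $\eps$ small enough, a constant multiple of the sum of the integrands in \eqref{e:major}, each restricted to its domain, is the required majorant.
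\end{proof}

\begin{thebibliography}{BBK09}

\bibitem[BBK09]{bbk}
C.~Bergbauer, R.~Brunetti and D.~Kreimer, \emph{Renormalization and resolution of singularities}, arXiv:0908.0633.

\bibitem[Ber15]{be}
M.~Berghoff, \emph{Wonderful compactifications in quantum field theory}, Commun. Number Theory Phys. \textbf{9} (2015), no.~3; arXiv:1411.5583.

\bibitem[BF00]{bf}
R.~Brunetti and K.~Fredenhagen, \emph{Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds}, Comm. Math. Phys. \textbf{208} (2000), 623--661.

\bibitem[BK11]{bk}
F.~Brown and D.~Kreimer, \emph{Angles, scales and parametric renormalization}, arXiv:1112.1180.

\bibitem[BZ74]{bz}
M.~C. Berg\`ere and J.-B. Zuber, \emph{Renormalization of Feynman amplitudes and parametric integral representation}, Comm. Math. Phys. \textbf{35} (1974), 113--140.

\bibitem[Che91]{ch}
K.~G. Chetyrkin, \emph{Combinatorics of $R$-, $R^{-1}$-, and $R^*$-operations and asymptotic expansions of Feynman integrals in the limit of large momenta and masses}, preprint MPI-Ph/PTh 13/91; arXiv:1701.08627.

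\bibitem[DP95]{dp}
C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[EG73]{eg}
H.~Epstein and V.~Glaser, \emph{The role of locality in perturbation theory}, Ann. Inst. H. Poincar\'e A \textbf{19} (1973), 211--295.

\bibitem[FK16]{fk}
G.~Felder and D.~Kazhdan, \emph{Regularization of divergent integrals}, arXiv:1611.05057.

\bibitem[Hai17]{ha}
M.~Hairer, \emph{An analyst's take on the BPHZ theorem}, arXiv:1704.08634.

\bibitem[Hep66]{he}
K.~Hepp, \emph{Proof of the Bogoliubov--Parasiuk theorem on renormalization}, Comm. Math. Phys. \textbf{2} (1966), 301--326.

\bibitem[Nik09]{ni}
N.~M. Nikolov, \emph{Anomalies in quantum field theory and cohomologies of configuration spaces}, arXiv:0903.0187.

\bibitem[Zim73]{zi}
W.~Zimmermann, \emph{Composite operators in the perturbation theory of renormalizable interactions}, Ann. Physics \textbf{77} (1973), 536--569.

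\end{thebibliography}

\end{document}
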